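\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Standard monomials and incidence relations on equivariant Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract:} Let $\HH_{ab}(H)$ be the scheme of quasi-homogeneous ideals of
finite colength in $k[x,y]$ with Hilbert function $H$. We extend Hodge's theory
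of the Grassmannian to $\HH_{ab}(H)$, for all positive weights, all $H$ and all
characteristics. For each embedding by products of the Pl\"ucker coordinates of
all degrees, we give a combinatorial basis of the coordinate ring, and hence
the Hilbert function. The ring is normal, Cohen--Macaulay and Koszul, and its
ideal has a Gr\"obner basis of quadrics. We construct a stratification whose
incidence relations are given by explicit inequalities, and all these results
hold for the closure of every stratum. They also hold for the Quot schemes of
a trivial bundle on the projective line. The proofs rest on a flat degeneration to a reduced
union of Richardson varieties.

\section{Introduction}

\noindent
{\bf The problem.}\\
Let $k$ be an algebraically closed field. Give $x$ and $y$ coprime positive
degrees $-b$ and $a$. The homogeneous ideals $I\subset k[x,y]$ whose quotient
has a given finitely supported Hilbert function $H$ form a projective scheme
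$\HH_{ab}(H)$. The graded pieces $I_d$ embed it in a product of Grassmannians,
so it carries one Pl\"ucker line bundle $L_d$ for each degree. Every product
$L(m)=\bigotimes L_d^{m_d}$ with positive exponents gives a projective
embedding. We want to find a basis of the coordinate ring of this embedding,
its Hilbert function and its equations. We also want a stratification whose
incidence relations can be decided.

\medskip\noindent
{\bf Motivations.}\\
The schemes $\HH_{ab}(H)$ are the components of the fixed loci of
one-dimensional tori in the Hilbert scheme of points of the plane. For the
standard grading they are Iarrobino's varieties $G_T$ [I], [IY]. Evain [E1]
proposed them as an intermediate step between Grassmannians and Hilbert schemes.
The aim was to carry over what Schubert cells provide on a Grassmannian, namely
intersection theory and the Hilbert functions of the natural embeddings. This
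led him to the incidences between cells. They are what Hodge's argument [Ho]
needs, since it cuts a Schubert variety by a Pl\"ucker coordinate and applies
induction to the resulting union of Schubert varieties.

\medskip\noindent
{\bf Known results and precise questions.}\\
The scheme $\HH_{ab}(H)$ is smooth and irreducible ([I], [E2], [MS]). It is cut
out scheme-theoretically by bilinear equations in the product of Grassmannians
[HS]. The cohomology of $G_T$ is generated by tautological classes [KW], and
[IY] computes it in a family of cases. The Schubert cells of $\HH_{ab}(H)$,
which are the loci with a fixed initial ideal, behave much worse. Yameogo [Y]
found a cell whose closure meets another cell without containing it. Evain [E1]
therefore separated weak incidence (meeting) from strong incidence (containing),
and gave a necessary condition for the first. Hering and Maclagan [HM] showed
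that the existence of a torus orbit joining two monomial ideals depends on the
ground field.

So Hodge's induction is not available. Standard monomial theories exist for flag
and Richardson varieties ([LS], [BL]), for Bott--Samelson varieties [LM] and for
the quantum Grassmannian [SS]. To our knowledge none was known for
$\HH_{ab}(H)$, even for the standard grading. Nor do we know of an earlier
result saying that all the embeddings above are projectively normal, or that
their homogeneous ideals are generated by quadrics.

\medskip\noindent
{\bf The results.}\\
The basis is described by objects more general than staircases. A
\emph{skyline} is a set of monomials $M=\{x^uy^v:\ v\geq c_u\}$ whose complement
has Hilbert function $H$. The heights $c_0,c_1,\dots$ need not decrease. Write
$M\leq M'$ if, in each degree and for each $i$, the $i$-th smallest exponent of
$x$ in $M$ is at most that in $M'$. A product of Pl\"ucker coordinates
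$P_{A_1}\cdots P_{A_s}$ is \emph{standard} if there are skylines
\[
 M\leq M_1\leq\dots\leq M_s\leq M'\qquad\text{with}\qquad
 A_j\subset M_j\quad\text{and}\quad xM'\subset M .
\]
The last condition ties the top of the chain to its bottom. In terms of heights
it reads $c_{u+1}\leq c'_u$. When $M=M'$ it says that $M$ is an ideal.

Our main result is theorem \ref{main}. When all $m_d$ are positive, the
standard products with factors in decreasing degrees form a basis of
$H^0(\HH_{ab}(H),L(m))$. The coordinate ring is normal and Cohen--Macaulay, and
its ideal has a quadratic Gr\"obner basis. The higher cohomology of $L(m)$
vanishes as soon as all $m_d\geq0$. As a consequence, the Hilbert function and
the intersection numbers of the $L_d$ are given by counting rules without signs
(corollary \ref{count}).

We do not decide incidence for the Schubert cells. We use a different
decomposition, defined by the dimensions of the spaces $xI_d\cap I_e$ after
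setting $y=1$. Its strata are smooth and irreducible. Weak and strong incidence
coincide for it, and both amount to inequalities between these dimensions
(theorem \ref{strat}). Theorem \ref{main} applies to the closure of each
stratum. Everything is proved for graded submodules of a free module, which
covers the Quot schemes of a trivial bundle on $\PP^1$ (section \ref{quot}).
Section \ref{example} works out $H=(1,2,3,2,1)$.

\medskip\noindent
{\bf The methods.}\\
We treat $x$ and $y$ differently. A graded subspace $J$ stable under $y$ is a
point of a flag variety, and stability under $x$ is a Schubert condition on the
pair of flags $(xJ,J)$. We rescale $x^u$ by $t^{-u(u+1)/2}$ and let $t$ tend to
$0$. The condition then breaks into an upper and a lower bound on $J$, so the
limit is a union of Richardson varieties. A theorem of Brion [B] allows us to
show that this limit is reduced and Cohen--Macaulay. We compute its sections by
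a filtration and lift them.

The degeneration is modelled on that of the diagonal of a flag variety in [BL],
and chains of flags as a test for standardness come from [LS]. Our strata are
analogues of Lusztig varieties, where multiplication by $x$ is replaced by an
automorphism. For a regular semisimple automorphism, Brosnan, Hong and Lee [BHL]
prove normality and vanishing theorems, and Knutson, Sanchez and
Sherman-Bennett [KSS] construct degenerations to unions of Richardson varieties.
The latter is the closest precedent for point 1 of theorem \ref{main}.

\section{A stratification of $\HH_{ab}(H)$}

\subsection{Notations}\label{nota}
The characteristic of $k$ is arbitrary. We put $p=-b=\deg x$ and $q=a=\deg y$.
Fix $\nu\geq1$ and let $F$ be the free $k[x,y]$-module with basis
$e_0,\dots,e_{\nu-1}$ in degree $0$. Let $H=(h_d)$, with $h_d=0$ unless
$0\leq d<N$, and put $r_d=\dim F_d-h_d$. Let
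\[
 \HH\subset\prod_{0\leq d<N}\Gr(r_d,F_d)
\]
be the closed subscheme defined by $xI_d\subset I_{d+p}$ and
$yI_d\subset I_{d+q}$, where $I_d=F_d$ for $d\geq N$. For $\nu=1$ this is
$\HH_{ab}(H)$. We assume that $\HH$ is not empty, so that $r_d\leq r_{d+p}$ and
$r_d\leq r_{d+q}$.

The \emph{position} of the monomial $x^uy^ve_i$ is $\nu u+i$. Monomials of the
same degree are ordered by position. A \emph{column} of degree $d$ is a set
$A=\{A(1)<\dots<A(r_d)\}$ of monomials of degree $d$. We write $A\leq A'$ if
$A(i)\leq A'(i)$ for all $i$. The Pl\"ucker coordinate $P_A$ is a section of
$L_d=\det I_d^\vee$. For $m=(m_0,\dots,m_{N-1})$ we put
$L(m)=\bigotimes L_d^{m_d}$.

A \emph{skyline} is a set $M$ of monomials such that $yM\subset M$ and each
graded piece $M_d$ is a column. We write $M\leq M'$ if $M_d\leq M'_d$ for all $d$.

\subsection{The flag variety point of view}\label{flags}
Set $y=1$. The monomials become the basis vectors
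$\varepsilon_{\nu u+i}=x^ue_i$ of $k[x]^\nu$, and
$x\varepsilon_j=\varepsilon_{j+\nu}$. We grade $k[x]^\nu$ by $\ZZ/q$, calling
$pu \bmod q$ the \emph{class} of $x^ue_i$. Then $F_d$ is spanned by the $x^ue_i$
of class $d$ with $pu\leq d$, and multiplication by $y$ is the inclusion
$F_d\subset F_{d+q}$. Let $n$ be the least integer with $pn\geq N+q$, and put
\[
 V=\langle x^ue_i:\ u<n\rangle=\bigoplus_{N\leq d<N+q}F_d,\qquad
 V^+=\langle x^ue_i:\ u\leq n\rangle=\bigoplus_{N\leq d<N+q}F_{d+p}.
\]
Consider families of subspaces in which the term of index $d$ has dimension
$r_d$ and contains the term of index $d-q$. We use three varieties of such
families:
\begin{align*}
 X&=\{(J_d)_{d\in\ZZ}:\ J_d=F_d\text{ for }d\geq N\},\\
 Y&=\{(W_d)_{d<N+q}:\ W_d\subset V^+\text{ has class }d+p\},\\
 Y'&=\{(W'_e)_{e<N+p+q}:\ W'_e\subset V^+\text{ has class }e\}.
\end{align*}
Each is a product of $q$ partial flag varieties. There is a closed embedding
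\[
 \iota:X\to Y\times Y',\qquad J\mapsto(xJ,J).
\]
Let $G$ be the group of automorphisms of $V^+$ preserving the classes. It acts
diagonally on $Y\times Y'$ with finitely many orbits. Let
$\Gamma_{\max}\subset Y\times Y'$ be defined by $W_d\subset W'_{d+p}$ for all
$d$. Choosing the $W_d$ by increasing $d$ shows that $\Gamma_{\max}$ is a tower
of Grassmann bundles over $Y'$. So it is smooth, and it is the closure of an
orbit.

\begin{lm}\label{ident}
We have $\iota^{-1}(\Gamma_{\max})=\HH$ as schemes.
\end{lm}
\begin{proof}
Over any base, a point of the left side is a family $J$ with
$xJ_d\subset J_{d+p}$ for all $d$. We only have to see that $J_d\subset F_d$.
This holds because $x^lJ_d\subset F_{d+lp}$ for large $l$.
\end{proof}

\begin{lm}\label{smooth}
The morphism $G\times X\to Y\times Y'$, $(g,J)\mapsto g\,\iota(J)$, is smooth.
\end{lm}
\begin{proof}
It suffices to show that the differential at each point $(1,J)$ is onto. Since
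$\Lie G$ maps onto the tangent spaces of $Y$ and of $Y'$, it is enough to reach
the vectors $(\eta\cdot xJ,0)$ with $\eta\in\Lie G$. Put
$\alpha=\eta\circ x:V\to V^+$. We look for $\xi\in\Lie G$ with $\xi V\subset V$
and $\xi x-x\xi=\alpha$ on $V$. Then
$\xi\cdot\iota(J)-d\iota(\xi|_V\cdot J)$ is the required vector.

The equation amounts to
\[
 \xi(x^ue_i)=x^u\xi(e_i)+\sum_{l<u}x^{u-1-l}\alpha(x^le_i),\qquad 1\leq u\leq n .
\]
For $1\leq u<n$, choose the coefficient of $x^{n-u}$ in $\xi(e_i)\in V$ so that
the right side has no term in $x^n$. By induction on $u$ we get
$\xi(x^ue_i)\in V$ for $u<n$, and $\xi(x^ne_i)\in V^+$. Finally, replace $\xi$
by its class-preserving component.
\end{proof}

\subsection{Incidence relations}
For $I\in\HH$ put $\delta_{d,e}(I)=\dim(xI_d\cap I_e)$, the intersection being
taken in $k[x]^\nu$. For a value $\delta$ of the array $(\delta_{d,e}(I))$, let
$S(\delta)\subset\HH$ be the locus where this value is taken.

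\begin{thm}\label{strat}
The loci $S(\delta)$ are finite in number, smooth and irreducible. The closure
$\HH(\delta)$ of $S(\delta)$ is normal and Cohen--Macaulay, and $\HH$ is one of
these closures. For two strata,
\[
 \HH(\delta)\cap S(\delta')\neq\emptyset\iff S(\delta')\subset\HH(\delta)
 \iff \delta'_{d,e}\geq\delta_{d,e}\text{ for all }d,e .
\]
\end{thm}
\begin{proof}
By the usual description of the Bruhat order, the $G$-orbits in $Y\times Y'$ are
classified by the numbers $\dim(W_d\cap W'_e)$. The closure of an orbit is the
locus where these numbers are at least as large. For $J,J'\in X$, the indices
outside the ranges used in $Y$ and $Y'$ give no further information. Indeed,
$\dim(xJ'_d\cap J_e)$ is independent of $J,J'$ if $e\geq N+p+q$. For smaller $e$
and $d\geq N+q$, we have $xJ'_d\cap J_e=xJ'_{d-q}\cap J_e$.

Thus $S(\delta)$ is the preimage under $\iota$ of an orbit contained in
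$\Gamma_{\max}$. The closure $\Gamma$ of this orbit is a locally trivial bundle
over $Y$, and over $Y'$, whose fibre is a Schubert variety. So it is normal and
Cohen--Macaulay. Smooth morphisms are open, so lemma \ref{smooth} shows that
$S(\delta)$ is smooth and dense in $\iota^{-1}(\Gamma)$. It also shows that the
scheme $\iota^{-1}(\Gamma)$ is normal and Cohen--Macaulay. Hence
\begin{equation}\label{pull}
 \HH(\delta)=\iota^{-1}(\Gamma).
\end{equation}
With lemma \ref{ident}, this proves everything except irreducibility. Being
normal, $\HH(\delta)$ is irreducible if it is connected. Connectedness is part of
point 2 of theorem \ref{main}, whose proof does not use irreducibility.
\end{proof}

\section{Standard monomials}

\subsection{Statement of the result}
We fix a closure $\HH(\delta)=\iota^{-1}(\Gamma)$, for instance $\HH$ itself.

\begin{defi}
A pair of skylines $(M,M')$ is \emph{linked} if, after setting $y=1$, we have
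$\#(xM'_d\cap M_e)\geq\delta_{d,e}$ for all $d,e$. Equivalently,
$(xM',M)\in\Gamma$. For $\HH(\delta)=\HH$ this means $xM'\subset M$.

A \emph{word} is a sequence $\pi=(A_1,\dots,A_s)$ of columns with degrees in
$[0,N)$. Its \emph{shape} is the sequence of these degrees, and we put
$P_\pi=P_{A_1}\cdots P_{A_s}$. The word \emph{fits between} $M$ and $M'$ if there
are skylines $M\leq M_1\leq\dots\leq M_s\leq M'$ with $A_j\subset M_j$. It is
\emph{standard} if it fits between $M$ and $M'$ for some linked pair $(M,M')$.
\end{defi}

Let $\sigma(m)$ be the weakly decreasing sequence in which each $d$ occurs $m_d$
times. Let $\sigma(m)^l$ be the concatenation of $l$ copies of it.

Let $T$ be the diagonal torus of $G$. Let $B$ and $B^-$ be the subgroups
preserving the spans of the initial, respectively final, segments of the basis
$(\varepsilon_j)$. For a $T$-fixed point $v$ of $Y$ we write
$Y_v=\overline{Bv}$ and $Y^v=\overline{B^-v}$. We use the same notation in $Y'$,
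and in $X$ with the triangular subgroups acting on $V$. Skylines are $T$-fixed
points of $X$, and their order is the Bruhat order. The \emph{Richardson
variety} $X[M,M']$ is $X^M\cap X_{M'}$.

\begin{thm}\label{main}
\begin{enumerate}
\item There is a one-parameter subgroup $\tau$ of $T$ such that the flat limit
of $\tau(t)\HH(\delta)$ in $X$, as $t\to0$, is the reduced scheme
\[
 Z=\bigcup_{(M,M')\text{ linked}}X[M,M'] .
\]
This scheme is Cohen--Macaulay and equidimensional.
\item If all $m_d\geq0$, then $H^i(\HH(\delta),L(m))=0$ for $i>0$. Moreover
$H^0(\HH(\delta),\cO)=k$.
\item If all $m_d\geq1$ and $l\geq1$, the products $P_\pi$, for $\pi$ standard
of shape $\sigma(m)^l$, form a basis of $H^0(\HH(\delta),L(m)^l)$.
\item If all $m_d\geq1$, the ring $\bigoplus_{l\geq0}H^0(\HH(\delta),L(m)^l)$ is
normal, Cohen--Macaulay and generated in degree one. The ideal of relations
among the standard products of shape $\sigma(m)$ has a Gr\"obner basis of
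quadrics. In particular the ring is Koszul.
\end{enumerate}
\end{thm}

\begin{coro}\label{count}
If all $m_d\geq1$, the Hilbert function of $\HH(\delta)$ in the product of
Grassmannians agrees at $m$ with the Hilbert polynomial. Its value is the number
of standard words of shape $\sigma(m)$. If $e=\dim\HH(\delta)$, the intersection
number $L_{d_1}\cdots L_{d_e}$ is the number of chains of skylines
$M^0<\dots<M^e$ such that $(M^0,M^e)$ is linked and $M^{i-1},M^i$ differ in
degree $d_i$ for each $i$.
\end{coro}
\begin{proof}
The statements on the Hilbert function follow from points 2 and 3. By point 1,
the class of $\HH(\delta)$ is the sum of the classes of the $X[M,M']$ of
dimension $e$ with $(M,M')$ linked. By Monk's formula, $c_1(L_d)\cap[X[M,M']]$ is
the sum of the $[X[M,K]]$ over the $K$ covered by $M'$ with $K_d\neq M'_d$. Apply
this $e$ times.
\end{proof}

\begin{ex}
Point 3 fails if some $m_d$ are allowed to vanish.
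\end{ex}
Take $\nu=p=q=1$ and $H=(1,2,2,1,1)$. The ideals are given by two linear forms
$f,f'$, with $I_2=\langle ff'\rangle$, $I_3=fF_2$ and $I_4=fF_3$. So
$\HH=\PP^1\times\PP^1$ and $L_2=\cO(1,1)$. This bundle has four independent
sections, but there are only three Pl\"ucker coordinates in degree $2$.

\subsection{Proof of theorem \ref{main}}
During the proof, ``skyline'' means any $T$-fixed point of $X$, and ``column''
means any graded piece of one. This amounts to allowing negative powers of $y$
in degrees below $N$. We check at the end of section \ref{p1} that this changes
neither $Z$ nor the standard words. The bundles $L_d$ and the sections $P_A$ are
defined on $X$, and $L(m)$ is very ample on $X$ if all $m_d\geq1$.

We use the following known facts, valid in every characteristic.
\begin{itemize}
\item[(R1)] The scheme $X[M,M']$ is non-empty if and only if $M\leq M'$. It is
then integral, and its codimension is the sum of those of $X^M$ and $X_{M'}$. Its
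$T$-fixed points are the $K$ with $M\leq K\leq M'$ [BL, lemma 1].
\item[(R2)] Scheme-theoretic intersections of reduced unions of Richardson
varieties are reduced. In positive characteristic, these unions are Frobenius
split [BL, section 2].
\item[(R3)] Let $\cI[M,M']$ be the ideal in $X[M,M']$ of the union of the
$X[K,M']$ with $K>M$. If all $m_d\geq0$, the sheaves $L(m)$ and
$L(m)\otimes\cI[M,M']$ have no higher cohomology on $X[M,M']$
[BL, proposition 1].
\item[(R4)] If a column $A$ is contained in some skyline $K\leq M'$, there is a
greatest such skyline $\psi_A(M')$. This is Deodhar's lemma; see [BL, section 7].
\item[(R5)] Suppose that the class of an integral subvariety of a flag variety
is a sum of distinct Schubert classes. Then the subvariety has a flat embedded
degeneration to a reduced Cohen--Macaulay union of Schubert varieties
[B, theorem 1].
\end{itemize}
For a word $\pi$, let $\psi_\pi$ be the partially defined map
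$\psi_{A_1}\circ\dots\circ\psi_{A_s}$. Then $\pi$ fits between $M$ and $M'$ if
and only if $\psi_\pi(M')$ is defined and $M\leq\psi_\pi(M')$.

\subsubsection{Proof of point 1}\label{p1}
We first degenerate $\Gamma$, and then pull the family back to $X$. Define
$\lambda(t)\in T$ by $\lambda(t)\varepsilon_j=t^j\varepsilon_j$.

\begin{prop}\label{limit}
The flat limit $\Gamma_0$ of $\Gamma_t=(\lambda(t),1)\Gamma$ is Cohen--Macaulay.
It is the reduced union of the $Y_v\times Y'^u$, where $(v,u)$ runs over the
$T$-fixed points of $\Gamma$.
\end{prop}
\begin{proof}
Write $[\Gamma]=\sum c_{vu}[Y_v\times Y'^u]$. Then $\sum_uc_{vu}[Y'^u]$ is the
push-forward of the class of $\Gamma^v=\Gamma\cap(Y^v\times Y')$. The scheme
$\Gamma^v$ is integral, being a bundle over $Y^v$ with integral fibre. It is
$B^-$-stable, so its image in $Y'$ is some $Y'^u$. A subgroup of $B^-$ acts
simply transitively on the open cell of $Y'^u$. Hence $\Gamma^v$ is a product
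over this cell, and its fibre is integral. So $\Gamma^v\to Y'^u$ is birational
or has fibres of positive dimension. All the $c_{vu}$ are therefore $0$ or $1$.

Let $\Sigma$ be the reduced union of the $Y_v\times Y'^u$ with $c_{vu}=1$. The
limit given by (R5) is equidimensional of class $[\Gamma]$, so it is a translate
of $\Sigma$. Thus $\Sigma$ is Cohen--Macaulay and has the same Hilbert polynomial
as $\Gamma$ and $\Gamma_0$. Let $\Sigma'$ be the union in the statement. It
suffices to show that $\Sigma\subset\Sigma'\subset\Gamma_0$.

If $c_{vu}=1$, then $\Gamma$ meets $Y^v\times Y'_u$. By Borel's fixed point
theorem the intersection contains a $T$-fixed point $(v',u')$. We have
$v\leq v'$ and $u'\leq u$, so $Y_v\times Y'^u\subset Y_{v'}\times Y'^{u'}$. This
gives $\Sigma\subset\Sigma'$.

The $T$-fixed points of $\Gamma$ lie on every $\Gamma_t$, hence on $\Gamma_0$.
If $g\in B$ is unipotent, then $(g,\lambda(t)^{-1}g\lambda(t))$ preserves
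$\Gamma_t$ and tends to $(g,1)$. If $g\in B^-$ is unipotent, then
$(\lambda(t)g\lambda(t)^{-1},g)$ preserves $\Gamma_t$ and tends to $(1,g)$. These
limits preserve $\Gamma_0$, which gives $\Sigma'\subset\Gamma_0$.
\end{proof}

We now intersect $\Gamma_0$ with $\iota(X)$. Project $Y$ to a product of
Grassmannians $\bar Y$ by keeping only the $W_d$ with $d\geq N$. The subvariety
$xX$ is the fibre over the point $(xF_d)$. Each $xF_d$ is spanned by the last
basis vectors of its class, so this point is the greatest $T$-fixed point of
$\bar Y$ and lies in the open $B$-orbit. It follows that the $T$-fixed points of
$xX$ form an upper set for the Bruhat order of $Y$, and that $Y_v$ meets $xX$
only if $v=xM'$ for a skyline $M'$. In that case $Y_v$ is a product over the open
$B$-orbit of $\bar Y$. So $Y_v\cap xX$ is integral, has in $xX$ the codimension
of $Y_v$ in $Y$, and equals $xX_{M'}$.

Symmetrically, $X\subset Y'$ is the fibre over a least $T$-fixed point, because
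each $F_e$ is spanned by the first basis vectors of its class. So the skylines
form a lower set in $Y'$. The variety $Y'^u$ meets $X$ only if $u$ is a skyline
$M$, and the intersection is then $X^M$, with the same codimension.

By (R1), the scheme $\iota^{-1}(Y_v\times Y'^u)$ is thus either empty or a
Richardson variety $X[M,M']$ of the same codimension. Consequently
$\iota^{-1}(\Gamma_0)$ has support $Z$, and its codimension at each point is that
of $\Gamma$. Since $\Gamma_0$ is Cohen--Macaulay, local equations of the smooth
subvariety $\iota(X)$ form a regular sequence on $\Gamma_0$. Hence
$\iota^{-1}(\Gamma_0)$ is Cohen--Macaulay. Distinct components of $\Gamma_0$ that
meet $\iota(X)$ give distinct Richardson varieties of the same dimension. So
$\iota^{-1}(\Gamma_0)$ is generically reduced, and therefore equal to $Z$.

Let $\cH\subset X\times\AA^1$ be the pull-back of the flat family
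$(\Gamma_t)_{t\in\AA^1}$. It is cut out of that family by a sequence which is
regular on the fibre at $0$. So it is flat along this fibre
[Ma, corollary to theorem 22.5]. Define $\omega_j=j$ for $j<\nu$ and
$\omega_j=\omega_{j-\nu}+j$ otherwise, and put
$\tau(t)\varepsilon_j=t^{-\omega_j}\varepsilon_j$. Then
$\tau x\tau^{-1}=\lambda^{-1}x$ on $V$, so that
\[
 (\lambda(t)^{-1}xJ,J)=\tau(t)\,\iota(\tau(t)^{-1}J).
\]
As $\Gamma$ is $G$-stable, (\ref{pull}) shows that over $t\neq0$ the family $\cH$
is the trivial family $\tau(t)\HH(\delta)$. So $\cH$ is flat with special fibre
$Z$.

Finally, $\HH(\delta)$ lies in the closed $T$-stable locus where $J_d\subset F_d$
for all $d$. Hence so does $Z$. If $(M,M')$ is linked, no skyline between $M$ and
$M'$ involves a negative power of $y$. So the two meanings of ``skyline'' give
the same $Z$ and the same standard words. \qed

\subsubsection{Proof of point 2}
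Fix a shape $(d_1,\dots,d_s)$, possibly empty, and put
$L=L_{d_1}\otimes\dots\otimes L_{d_s}$. The first lemma is known [BL, section 7];
we include its short proof.

\begin{lm}\label{rich}
The dimension of $H^0(X[M,M'],L)$ is the number of words of this shape that fit
between $M$ and $M'$.
\end{lm}
\begin{proof}
By (R3) we may compute Euler characteristics. The case $s=0$ follows from (R1).
Otherwise, list the columns of degree $d=d_s$ in an order extending $\leq$. Let
$\Omega_A$ be the union of the Schubert varieties of the Grassmannian indexed by
the columns up to $A$ in the list. Let $\Omega'_A$ be the same union with $A$
omitted. By Hodge's theory, $\Omega'_A$ is the zero scheme of $P_A$ in
$\Omega_A$.

The preimages $E_A\supset E'_A$ in $X[M,M']$ are reduced, by (R2). The scheme
$E_A$ is a union of varieties $X[M,K]$, and $P_A$ is non-zero exactly on those
with $K_d=A$. Their union is $X[M,\psi_A(M')]$, understood to be empty if
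$\psi_A(M')$ is undefined. So the ideal of $E'_A$ in $E_A$ is isomorphic to the
restriction of $L_d^{-1}$ to this variety. Therefore
\[
 \chi(X[M,M'],L)=\sum_A\chi(X[M,\psi_A(M')],L\otimes L_d^{-1}),
\]
and we conclude by induction on $s$.
\end{proof}

A union of Richardson varieties can have higher cohomology even for $L=\cO$, as
a cycle of lines shows. We single out a class of unions for which this does not
happen.

\begin{lm}\label{mono}
Let $\phi$ be an order-preserving map from an upper set of skylines to the set
of skylines. Let $Z_\phi$ be the reduced union of the $X[M,\phi(M)]$. Then
$H^i(Z_\phi,L)=0$ for $i>0$, and
\[
 \dim H^0(Z_\phi,L)=\#\{(\pi,M):\ \pi\text{ has shape }(d_1,\dots,d_s),\
 \psi_\pi(\phi(M))=M\}.
\]
\end{lm}
\begin{proof}
Add the pieces $X[M,\phi(M)]$ one at a time, larger $M$ first. A new piece meets
the earlier ones exactly along the union of the $X[K,\phi(M)]$ with $K>M$. Indeed,
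these varieties lie in earlier pieces because $\phi(K)\geq\phi(M)$. Conversely,
an earlier index $K'$ satisfies $K'\not\leq M$, so $X^{K'}\cap X^M$ is a union of
varieties $X^K$ with $K>M$. The intersection is reduced by (R2). Hence
$\cO_{Z_\phi}$ has a filtration with quotients $\cI[M,\phi(M)]$. By (R3) we get
the vanishing, and
\begin{equation}\label{sum}
 h^0(Z_\phi,L)=\sum_Mh^0(L\otimes\cI[M,\phi(M)]).
\end{equation}
Apply (\ref{sum}) to the constant map with value $M'$ on $\{K:K\geq M\}$. With
lemma \ref{rich} this gives
\[
 \sum_{K\geq M}h^0(L\otimes\cI[K,M'])=\#\{\pi:\ \psi_\pi(M')\geq M\}.
\]
By descending induction on $M$, the dimension $h^0(L\otimes\cI[M,M'])$ is the
number of $\pi$ with $\psi_\pi(M')=M$. Substitute this in (\ref{sum}).
\end{proof}

\begin{lm}\label{phi}
There is a map $\phi$ as in lemma \ref{mono} with the following properties:
$Z=Z_\phi$; every word fitting between $M$ and $\phi(M)$ is standard; and $\phi$
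has at most one fixed point.
\end{lm}
\begin{proof}
Let $u$ be a $T$-fixed point of $Y'$. The variety $\Gamma\cap(Y\times Y'_u)$ is
irreducible and $B$-stable. So its image in $Y$ is a Schubert variety
$Y_{\theta(u)}$, and $\theta$ preserves the order. Put $\phi(M)=M'$ whenever
$\theta(M)=xM'$ for a skyline $M'$. The domain of $\phi$ is an upper set, because
the points $xM'$ form an upper set in $Y$.

If $(M,M')$ is linked, then $xM'\leq\theta(M)$. So $\phi(M)$ is defined and
$M'\leq\phi(M)$. Conversely, suppose that $\phi(M)$ is defined. Borel's fixed
point theorem gives $u\leq M$ with $(\theta(M),u)\in\Gamma$. Then $u$ is a skyline
and $(u,\phi(M))$ is linked. This proves the first two properties.

Let $Q_j\supset B$ be the stabilizer in $G$ of
$\langle\varepsilon_i:i<j\rangle$. Two $T$-fixed points of $Y$, or of $Y'$, lie in
the same $Q_j$-orbit exactly when, in each degree, they have the same number of
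basis vectors of position at least $j$. As $\Gamma$ is $G$-stable, the image of
$\Gamma\cap(Y\times Q_jY'_u)$ is $Q_jY_{\theta(u)}$. Moreover $Q_jY'_u$ and
$Q_jY_{\theta(u)}$ are the closures of the orbits of $u$ and $\theta(u)$. So the
$Q_j$-orbit of $\theta(u)$ depends only on the $Q_j$-orbit of $u$.

Now suppose that $\theta(M)=xM$. Let $\gamma_d(j)$ be the number of elements of
$M_d$ of position at least $j$, for $d<N$. Multiplication by $x$ shifts positions
by $\nu$. So the numbers $\gamma_d(j)$, for all $d$, determine the numbers
$\gamma_d(j-\nu)$. They vanish for $j\geq\nu n$. By descending induction on $j$,
the skyline $M$ is determined.
\end{proof}

These lemmas give $H^i(Z,L(m))=0$ for $i>0$ when all $m_d\geq0$. By
semicontinuity in the flat family $\cH$, the same holds on $\HH(\delta)$, and
\begin{equation}\label{equal}
 h^0(\HH(\delta),L(m))=h^0(Z,L(m)).
\end{equation}
For the empty shape, lemma \ref{mono} counts the fixed points of $\phi$. So
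$h^0(\HH(\delta),\cO)\leq1$, with equality since $\HH(\delta)$ is not empty. \qed

\subsubsection{Proof of point 3}
From now on all $m_d\geq1$. We say that a word fits \emph{above} $M$ if it fits
between $M$ and some skyline. Fitting \emph{below} $M'$ is defined in the same
way. The positivity of $m$ enters through the next lemma.

\begin{lm}\label{splice}
Let $l\geq1$. If a word of shape $\sigma(m)^l$ fits above $M$ and below $M'$, then
it fits between $M$ and $M'$.
\end{lm}
\begin{proof}
It suffices to treat $l=1$, since the later blocks can keep the chain that lies
below $M'$. The order on skylines is a product over the $q$ classes. So we may work
in one class and delete the columns of the other classes. The remaining word
$(A_1,\dots,A_s)$ has degrees $d_1\geq\dots\geq d_s$, and every degree of this
class in $[0,N)$ occurs. If there is no such degree, the factor is a point and
there is nothing to prove.

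Let $(K_j)$ be a chain for this word above $M$, and $(K'_j)$ a chain below $M'$.
Define $K''_j$ to agree with $K_j$ in degrees $\leq d_j$, and with $K'_j$ in
degrees $\geq d_j$. Both equal $A_j$ in degree $d_j$, so $K''_j$ is a flag. Fix a
degree $d$. As $j$ increases, $(K''_j)_d$ follows the first chain and then the
second, and the two chains agree at an index with $d_j=d$. So $(K''_j)$ is weakly
increasing. Finally $K''_1=K_1\geq M$ and $K''_s=K'_s\leq M'$.
\end{proof}

In each degree, choose a total order on columns extending $\leq$. Order the words
of a given shape lexicographically.

\begin{lm}\label{indep}
If $\pi$ fits between $M$ and $M'$, then on $X[M,M']$ the section $P_\pi$ is not a
linear combination of the $P_{\pi'}$ with $\pi'$ earlier than $\pi$.
\end{lm}
\begin{proof}
We use induction on the length, the empty word being clear. Let $(M_j)$ be a chain
for $\pi$, and restrict a supposed relation to $X[M_1,M']$. On this variety a
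coordinate $P_A$ of the same degree as $A_1$ vanishes unless $A\geq A_1$. So only
the words beginning with $A_1$ survive. The variety is integral and $P_{A_1}$ does
not vanish at $M_1$, so we may cancel $P_{A_1}$. This contradicts the lemma for
$(A_2,\dots,A_s)$, which fits between $M_1$ and $M'$.
\end{proof}

By lemma \ref{indep}, the standard products of shape $\sigma(m)^l$ are linearly
independent on $Z$. We compare their number with the count of lemma \ref{mono}.
In each pair $(\pi,M)$ counted there, $\pi$ is standard by lemma \ref{phi}.
Suppose that both $(\pi,M)$ and $(\pi,K)$ are counted. Then $\pi$ fits above $M$
and below $\phi(K)$. Lemma \ref{splice} gives $M\leq\psi_\pi(\phi(K))=K$, and by
symmetry $M=K$. So $h^0(Z,L(m)^l)$ is at most the number of standard words, and
the standard products form a basis on $Z$.

They remain independent on the nearby fibres of the flat family $\cH$. They are
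eigenvectors for $\tau$, so they are independent on $\HH(\delta)$. By
(\ref{equal}) they form a basis there. \qed

\subsubsection{Proof of point 4}
Let $S$ be the polynomial ring with one variable $z_\alpha$ for each standard word
$\alpha$ of shape $\sigma(m)$. The $l$ blocks of a standard word of shape
$\sigma(m)^l$ are standard. So $z_\alpha\mapsto P_\alpha$ maps $S$ onto the section
rings of $\HH(\delta)$ and of $Z$. Let $\mathfrak a$ and $\mathfrak a_0$ be the
two kernels. They have the same Hilbert function, and they contain no linear
form.

Write a monomial of degree $l$ as $z_{\alpha_1}\cdots z_{\alpha_l}$, with the
$\alpha_i$ weakly increasing for the lexicographic order. Compare two monomials of
the same degree by comparing the words $\alpha_1\cdots\alpha_l$. This is a graded
reverse lexicographic term order. By lemma \ref{indep}, the blocks of a standard
word are weakly increasing, and its monomial is not in
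$\mathrm{in}(\mathfrak a_0)$. By the dimension count, these are all the monomials
outside $\mathrm{in}(\mathfrak a_0)$.

Let $l\geq2$ and suppose that no quadratic divisor of
$z_{\alpha_1}\cdots z_{\alpha_l}$ lies in $\mathrm{in}(\mathfrak a_0)$. Then
$\alpha_i\alpha_j$ is standard for all $i<j$. The word $\alpha_i\alpha_{i+1}$ gives
a skyline $K_i$ such that $\alpha_i$ fits below $K_i$ and $\alpha_{i+1}$ fits above
it. The word $\alpha_1\alpha_l$ gives a linked pair $(K_0,K_l)$ such that
$\alpha_1$ fits above $K_0$ and $\alpha_l$ fits below $K_l$. By lemma \ref{splice},
each $\alpha_i$ fits between $K_{i-1}$ and $K_i$. So $\alpha_1\cdots\alpha_l$ is
standard. This shows that $\mathrm{in}(\mathfrak a_0)$ is generated in degree two.

The subgroup $\tau$ rescales the variables. So the limit of the ideals of
$\tau(t)\HH(\delta)$ is the initial ideal of $\mathfrak a$ for some weight vector.
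This limit is contained in $\mathfrak a_0$ by flatness of $\cH$, and equals it by
comparison of Hilbert functions. Hence $\mathrm{in}(\mathfrak a_0)$ is an initial
ideal of $\mathfrak a$ [Stu, proposition 1.8]. Thus $\mathfrak a$ has a quadratic
Gr\"obner basis, which implies that $S/\mathfrak a$ is Koszul.

The section ring is normal because $\HH(\delta)$ is a normal variety. To see that
it is Cohen--Macaulay, it suffices by point 2 to prove that
$H^i(\HH(\delta),L(m)^{-l})=0$ for $l\geq1$ and $i<\dim\HH(\delta)$. We argue as in
[B, section 4]. By semicontinuity it is enough to prove this on $Z$. As $Z$ is
Cohen--Macaulay and equidimensional, the vanishing holds for large $l$. In
positive characteristic $Z$ is Frobenius split by (R2), so the iterates of
Frobenius inject $H^i(Z,L(m)^{-l})$ into groups that vanish. Characteristic zero
follows by reduction modulo a large prime [BK, section 1.6]. \qed

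\section{Comparison with known results}

\subsection{Grassmannians}
Take $p=q=1$ and $N=d+1$, with $r_e=0$ for $e<d$. Then $\HH=\Gr(r_d,F_d)$. A
skyline is determined by its column of degree $d$, and every pair of skylines is
linked. Leaving out the empty columns, a word is standard exactly when
$A_1\leq\dots\leq A_s$. Theorem \ref{main} gives back Hodge's basis, and corollary
\ref{count} gives the degree as a number of standard Young tableaux.

For general $H$, lemmas \ref{ident} and \ref{smooth} and point 2 of theorem
\ref{main} give another proof of the smoothness and irreducibility of
$\HH_{ab}(H)$ established in [E2].

\subsection{Two degrees, and Quot schemes}\label{quot}
When only two consecutive degrees vary, the skylines can be eliminated from the
rule. We again leave out the empty columns.

\begin{prop}\label{two}
Let $p=q=1$ and $N=d+2$, with $r_e=0$ for $e<d$. Put $r=r_d$ and $r'=r_{d+1}$.
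Consider a word $(B_1,\dots,B_s,A_1,\dots,A_t)$ with $s,t\geq1$, where the $B_j$
have degree $d+1$ and the $A_j$ have degree $d$. It is standard on $\HH$ if and
only if $B_1\leq\dots\leq B_s$, $A_1\leq\dots\leq A_t$ and
\[
 B_s(i)\leq yA_1(i),\qquad xA_t(i)\leq B_1(i+r'-r)\qquad(1\leq i\leq r).
\]
\end{prop}
\begin{proof}
If a set $C$ of $r$ monomials is contained in a column $D$ of degree $d+1$, then
$D(i)\leq C(i)\leq D(i+r'-r)$. Apply this to the skyline containing $A_1$, and to
the inclusion $xM'_d\subset M_{d+1}$. This shows that the conditions are necessary.

Conversely, complete each $B_j$ to a skyline by using its $r$ smallest elements.
Complete each $A_j$ by adding to $yA_j$ the largest available monomials. The first
inequalities ensure that these skylines form a chain. Let $M'$ be its last term.
Let $D$ be obtained by adding to $xA_t$ the smallest available monomials. The
second inequalities give $D\leq B_1$. Complete $D$ to a skyline $M$ by using its
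$r$ smallest elements. Then $M$ lies below the chain and $xM'\subset M$.
\end{proof}

Consider the Quot scheme of quotients $\cO_{\PP^1}^\nu/\mathcal K$ of given rank
and degree. Str{\o}mme [St] showed that for large $d$ the map
$\mathcal K\mapsto(H^0\mathcal K(d),H^0\mathcal K(d+1))$ identifies it with a scheme
$\HH$ as in proposition \ref{two}. So this proposition gives a standard monomial
basis for the Quot scheme in each polarization $L_{d+1}^s\otimes L_d^t$ with
$s,t\geq1$. These embeddings are projectively normal, arithmetically
Cohen--Macaulay and Koszul. The theory of Sottile and Sturmfels [SS] concerns a
different variety, the quantum Grassmannian, which is in general a singular
contraction of the Quot scheme.

\section{An example}\label{example}
Take $\nu=p=q=1$ and $H=(1,2,3,2,1)$. This is the fourfold whose nine Schubert
cells are studied in [E1]. Here $r_3=2$ and $r_4=4$. We denote a monomial by its
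exponent of $x$. A column of degree $4$ is the complement of one element $c$ of
$\{0,\dots,4\}$. A column of degree $3$ is a pair in $\{0,\dots,3\}$. Proposition
\ref{two} gives the following bounds on the columns of degree $3$.
\[
\begin{array}{l|ccccc}
 c&0&1&2&3&4\\\hline
 \text{lower bound when $B_s$ omits $c$}&12&02&01&01&01\\
 \text{upper bound when $B_1$ omits $c$}&23&23&23&13&12
\end{array}
\]
For $s=t=1$ there are $3+5+6+5+3=22$ standard words. For $s=t=2$, sorting by $B_1$,
there are $6+20+40+40+22=128$. So $L_3\otimes L_4$ embeds $\HH$ in $\PP^{21}$, and
its ideal has a Gr\"obner basis of $\binom{23}{2}-128=125$ quadrics.

Write a skyline as $(M_3;M_4)$. The limit $Z$ has three components,
\begin{gather*}
 X[(01;0134),(23;1234)],\qquad X[(01;0124),(13;1234)],\\
 X[(01;0123),(12;1234)].
\end{gather*}
The numbers $L_3^iL_4^{4-i}$ for $i=0,\dots,4$ are $1,2,4,4,2$. The degree of $\HH$
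in $\PP^{21}$ is therefore $51$.

These values can be checked independently. The map $I\mapsto I_4$ presents $\HH$
as the blow-up of $\PP^4$ along the rational normal quartic, and $L_3$ is given by
the quadrics through this curve. The cubics containing the curve form a space of
dimension $35-13=22$. The curve has normal bundle of rank $3$ and degree $18$, so
$\chi(L_3^2\otimes L_4^2)=210-25-57=128$.

\bigskip\noindent
{\bf Bibliography}:
\begin{description}
\item[{[B]}] Brion, M.: Multiplicity-free subvarieties of flag varieties.
\textit{Contemp. Math. 331 (2003), 13--23.}
\item[{[BHL]}] Brosnan, P., Hong, J. and Lee, D.: Geometry of regular semisimple
Lusztig varieties. \textit{arXiv:2504.15868.}
\item[{[BK]}] Brion, M. and Kumar, S.: Frobenius splitting methods in geometry and
representation theory. \textit{Birkh\"auser (2005).}
\item[{[BL]}] Brion, M. and Lakshmibai, V.: A geometric approach to Standard
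Monomial Theory. \textit{Represent. Theory 7 (2003), 651--680.} Numbering as in
arXiv:math/0111054.
\item[{[E1]}] Evain, L.: Incidence relations among the Schubert cells of
equivariant Hilbert schemes. \textit{arXiv:math/0005233.}
\item[{[E2]}] Evain, L.: Irreducible components of the equivariant punctual Hilbert
schemes. \textit{Adv. Math. 185 (2004), 328--346.}
\item[{[HM]}] Hering, M. and Maclagan, D.: The $T$-graph of a multigraded Hilbert
scheme. \textit{Exp. Math. 21 (2012), 280--297.}
\item[{[Ho]}] Hodge, W. V. D.: Some enumerative results in the theory of forms.
\textit{Proc. Cambridge Philos. Soc. 39 (1943), 22--30.}
\item[{[HS]}] Haiman, M. and Sturmfels, B.: Multigraded Hilbert schemes.
\textit{J. Algebraic Geom. 13 (2004), 725--769.}
\item[{[I]}] Iarrobino, A.: Punctual Hilbert schemes. \textit{Mem. Amer. Math. Soc.
188 (1977).}
\item[{[IY]}] Iarrobino, A. and Yameogo, J.: The family $G_T$ of graded Artinian
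quotients of $k[x,y]$ of given Hilbert function. \textit{Comm. Algebra 31 (2003),
3863--3916.}
\item[{[KSS]}] Knutson, A., Sanchez, M. and Sherman-Bennett, M.: Permutahedra,
Lusztig varieties, degenerations, and subdivisions. \textit{arXiv:2607.02701.}
\item[{[KW]}] King, A. and Walter, C.: On Chow rings of fine moduli spaces of
modules. \textit{J. reine angew. Math. 461 (1995), 179--187.}
\item[{[LM]}] Lakshmibai, V. and Magyar, P.: Standard monomial theory for
Bott--Samelson varieties of $GL(n)$. \textit{Publ. RIMS 34 (1998), 229--248.}
\item[{[LS]}] Lakshmibai, V. and Seshadri, C. S.: Geometry of $G/P$, V.
\textit{J. Algebra 100 (1986), 462--557.}
\item[{[Ma]}] Matsumura, H.: Commutative ring theory. \textit{Cambridge University
Press (1986).}
\item[{[MS]}] Maclagan, D. and Smith, G. G.: Smooth and irreducible multigraded
Hilbert schemes. \textit{Adv. Math. 223 (2010), 1608--1631.}
\item[{[SS]}] Sottile, F. and Sturmfels, B.: A sagbi basis for the quantum
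Grassmannian. \textit{J. Pure Appl. Algebra 158 (2001), 347--366.}
\item[{[St]}] Str{\o}mme, S. A.: On parametrized rational curves in Grassmann
varieties. \textit{Lecture Notes in Math. 1266 (1987), 251--272.}
\item[{[Stu]}] Sturmfels, B.: Gr\"obner bases and convex polytopes. \textit{Amer.
Math. Soc. (1996).}
\item[{[Y]}] Yameogo, J.: D\'ecomposition cellulaire de vari\'et\'es param\'etrant
des id\'eaux homog\`enes de $\mathbb C[[x,y]]$. Incidence des cellules I.
\textit{Compositio Math. 90 (1994), 81--98.}
\end{description}
\end{document}
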